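# REGENERATIVE TREE GROWTH: LARGEST COMMON SUBTREES OF UNIFORM AND PREFERENTIAL ATTACHMENT TREES

Claude

*Autonomous unpublished manuscript*

We use nested Chinese Restaurant Processes to study the largest tree contained in each of two independent random recursive trees with $n$ vertices. For uniform attachment, and for affine preferential attachment, we show that its size is almost surely $n^{\beta+o(1)}$, for a constant $\beta$ strictly less than one. In the uniform case we show that $\beta>0.92$ and that the size equals $n^\beta$ up to a power of $\log n$. This answers a question of Bäumler et al. on its order of magnitude. The proofs compare the Poisson–Dirichlet mass splits of the two trees and use the regeneration of the growth procedure at every vertex.

**1. Introduction.** We consider random trees that grow one vertex at a time, as follows.

DEFINITION 1. Fix $0\le\alpha<1$. Let $V_1$ consist of a root labeled 1. Given $V_n$, assign weight $1-\alpha+\alpha d$ to each vertex with $d$ children. Select a vertex with probabilities proportional to these weights, which sum to $n-\alpha$, and form $V_{n+1}$ by giving it a new child labeled $n+1$. We call $(V_n,n\ge1)$ an *$\alpha$-attachment process*.

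The case $\alpha=0$ is *uniform attachment*, also known as the random recursive tree. The case $\alpha=1/2$ is the Barabási–Albert *preferential attachment* tree, with the degree of the root increased by one.

DEFINITION 2. Let $(V_n)$ and $(V_n')$ be independent $\alpha$-attachment processes. A *common subtree* is a tree isomorphic to a connected subgraph of $V_n$ and to a connected subgraph of $V_n'$. Labels and roots play no role. We denote by $X_n$ the largest number of vertices of a common subtree.

The study of $X_n$ was begun by Bäumler, Kerriou, Lodewijks, Martin, Powierski, Rácz and Sridhar [4]. Their announced main result, for $\alpha=0$, is that $X_n\ge n^{0.83}$ with high probability. It comes from local improvements of the subtree obtained by matching children in order of birth, and they leave the order of magnitude of $X_n$ as an open problem. (We quote this bound from memory; no proof below depends on it.) We know of no earlier upper bound of the form $n^{1-\varepsilon}$.

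For conditioned Bienaymé trees the corresponding size is of order $n^{1/2}$ under moment assumptions, by Angel et al. [2]. For the different problem of agreement subtrees of leaf-labeled binary trees, see Aldous [1], Khezeli [7] and Budzinski and Sénizergues [5].

Our main result is that $X_n$ has a growth exponent, and that this exponent is less than one.

THEOREM 1. *For each $0\le\alpha<1$ there is a constant $\beta=\beta(\alpha)$ with $\alpha<\beta<1$ such that*
$$\frac{\log X_n}{\log n}\to\beta\qquad\text{almost surely as }n\to\infty.$$
*Moreover, for every $r\ge1$ there is $C_r<\infty$ such that $\mathbb E(X_n^r)\le C_rn^{\beta r}$ for all $n\ge1$.*

For uniform attachment we can be more precise.

THEOREM 2. *Let $\alpha=0$.*

(a) *We have $0.92<\beta<1$.*

(b) *For every $\varepsilon>0$, almost surely for all sufficiently large $n$,*
$$n^\beta(\log n)^{-27}\le X_n\le n^\beta(\log n)^\varepsilon.$$

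The starting point is an idea of Pitman and Winkel [10]. They regard the subtrees of a growing tree as tables in a Chinese Restaurant Process (CRP), record their limiting masses as beads, and describe further growth as the crushing of a bead into a rescaled independent set of beads. As they point out, the genealogy of the beads is a recursive tree of the kind studied by Dong, Goldschmidt and Martin [6]. In Section 2 we describe $(V_n)$ in this way.

Since each crushed bead regenerates the whole structure, the tables may be rearranged before they are matched. In Section 3 we define $\beta$ and match tables in order of size. This gives the following bound, from which we deduce Theorem 2(a).

PROPOSITION 3. *Let $(P_i^\downarrow,i\ge1)$ have the Poisson–Dirichlet distribution $\mathrm{PD}(\alpha,1-\alpha)$. If $x>0$ satisfies*
$$\sum_{i\ge1}\big(\mathbb E[(P_i^\downarrow)^x]\big)^2>1,$$
*then $\beta>2x$.*

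Lower bounds by recursive matching of random mass splits appear in [1, 7]. In Section 4 we show that no matching can keep the masses in the two trees comparable, which gives $\beta<1$. Measuring their disagreement by sums of geometric means is an idea from [5]. Here we control all matchings at once by a recursion for a high moment. Section 4 also removes the requirement that the roots be matched, and Section 5 proves Theorem 2(b).

We do not determine the value of $\beta$, and we do not extract a numerical upper bound below 1. The power 27 is not optimized. We expect, but have not proved, that some correction to $n^\beta$ is necessary.

CONJECTURE 1. *For $\alpha=0$, we have $n^{-\beta}X_n\to0$ in probability.*

Throughout, $\|\cdot\|_r$ is the $L^r$ norm, and $c,C$ are positive finite constants that may change from line to line. Primes refer to the second tree.

**2. Nested Chinese Restaurant Processes.**

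2.1. *Limiting masses.* Give the root the address $\varnothing$, and give the $i$th child of $u$ the address $ui$. The set of addresses is $\mathbb U=\bigcup_{k\ge0}\mathbb N^k$, and $|u|$ denotes the generation of $u$. The *subtree at $u$* consists of $u$ and its descendants.

In the $(\alpha,1-\alpha)$ CRP, when $k$ tables are occupied, a new customer joins a table with $n_i$ customers with weight $n_i-\alpha$, and opens a new table with weight $1-\alpha+k\alpha$. We recall from [9], Chapter 3, that there are infinitely many tables, whose limiting frequencies $P_1,P_2,\ldots$ are positive and sum to one. The variable $P_1$ has the beta$(1-\alpha,1)$ distribution, and the ranked sequence $(P_i^\downarrow)$ has distribution $\mathrm{PD}(\alpha,1-\alpha)$. For $\alpha>0$,
$$i(P_i^\downarrow)^\alpha\ \text{ converges a.s. to a positive limit as }i\to\infty.\tag{1}$$

LEMMA 4. *The proportion of vertices of $V_n$ in the subtree at $u$ converges a.s. to a limit $\mu_u>0$. The vectors $(\mu_{ui}/\mu_u,i\ge1)$, $u\in\mathbb U$, are independent copies of $(P_i,i\ge1)$.*

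PROOF. If the subtree at a vertex has $m$ vertices, its total weight is $m-\alpha$. We can therefore generate $(V_n)$ from independent $(\alpha,1-\alpha)$ CRPs, one for each address. A new vertex first enters restaurant $\varnothing$. If it joins the occupied table $i$ in restaurant $u$, it proceeds to restaurant $ui$. If it opens table $i$ there, it stops and receives the address $ui$. Apply the facts above in each restaurant. □

From now on we write $P_i=\mu_i$ for the masses in the first generation.

2.2. *Continuous time.* We use the standard embedding in a branching process; see [3, 11]. Each vertex with $d$ children gives birth at rate $1-\alpha+\alpha d$. Let $b_u$ be the birth time of $u$, with $b_\varnothing=0$. Put $T(t)=\{u:b_u\le t\}$ and $N(t)=\#T(t)$. The subtree at $u$, with time measured from $b_u$, is a copy of the whole process independent of $b_u$.

The total birth rate is $N(t)-\alpha$. Hence the jump chain is $(V_n)$, and it is independent of the process $N$. We have $\mathbb EN(t)\le e^t$, and $N(t)$ has all moments. A birth process with these rates started from $m$ individuals, multiplied by $e^{-t}$, converges a.s. to a gamma$(m-\alpha)$ variable. In particular,
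$$W=\lim_{t\to\infty}e^{-t}N(t)$$
is a gamma$(1-\alpha)$ variable independent of all the masses. If $W_u$ is the corresponding limit for the subtree at $u$, then
$$W\mu_u=e^{-b_u}W_u.\tag{2}$$

LEMMA 5. (i) *For $x>\alpha$ and $k\ge0$,*
$$\mathbb E\sum_{|u|=k}e^{-xb_u}=\phi(x)^k,\qquad\text{where }\phi(x)=\frac{1-\alpha}{x-\alpha}.$$
*Note that $\phi(x)<1$ for $x>1$.*

(ii) *For $x>\alpha$, the sums $\sum_{i\ge1}e^{-xb_i}$ and $\sum_{i\ge1}P_i^x$ have all moments.*

(iii) *For $0<\varepsilon<1$, we have $\sup_u\mu_ue^{(1-\varepsilon)b_u}<\infty$ a.s.*

PROOF. Let $d(s)$ be the number of children of the root at time $s$. The expected birth rate $\mathbb E(1-\alpha+\alpha d(s))$ equals $(1-\alpha)e^{\alpha s}$. This gives (i) for $k=1$, and the branching property gives it for all $k$.

The variable $d(s)$ is Poisson for $\alpha=0$ and negative binomial otherwise, with $\|d(s)\|_r\le C_r(1+s)e^{\alpha s}$. Minkowski's inequality, applied to $\sum_ie^{-xb_i}=\int_0^\infty xe^{-xs}d(s)\,ds$, gives the first claim of (ii). By (2),
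$$W^x\sum_iP_i^x=\sum_ie^{-xb_i}W_i^x.$$
The right-hand side has all moments, by Minkowski's inequality conditionally on $(b_i)$. Since $W$ is independent of $(P_i)$, the second claim follows.

For (iii), take $r>1/\varepsilon$. Then $\mathbb E\sum_u(W_ue^{-\varepsilon b_u})^r=\mathbb E(W^r)\sum_k\phi(\varepsilon r)^k<\infty$, and (2) completes the proof. □

**3. Rooted common subtrees.**

3.1. *Regeneration and the definition of $\beta$.* We first require the roots to correspond.

DEFINITION 3. An *alignment* is a finite set $S\subset\mathbb U\times\mathbb U$ with the following properties:

- $(\varnothing,\varnothing)\in S$;
- every other pair in $S$ is of the form $(ui,u'j)$ with $(u,u')\in S$;
- distinct pairs in $S$ differ in both coordinates.

We denote by $R(s,t)$ the largest size of an alignment contained in $T(s)\times T'(t)$, with $R(s,t)=0$ if $s<0$ or $t<0$.

For any $u,u'\in\mathbb U$, let $R_{u,u'}(s,t)$ be the same quantity for the subtree of $T(s)$ at $u$ and the subtree of $T'(t)$ at $u'$. Given $b_u$ and $b'_{u'}$, it is distributed as $R(s-b_u,t-b'_{u'})$. Call a set $\sigma\subset\mathbb N^2$ a *matching* if its elements differ in both coordinates. Then, for $s,t\ge0$,
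$$R(s,t)=1+\max_\sigma\sum_{(i,j)\in\sigma}R_{i,j}(s,t).\tag{3}$$

LEMMA 6. *Let $s,t,x,y\ge0$, and let $S\subset T(s)\times T'(t)$ be an alignment determined by the past of the two processes at times $s$ and $t$. Using extra randomness, $S$ can be extended to an alignment in $T(s+x)\times T'(t+y)$ whose size, given the past, is a sum of $\#S$ independent copies of $R(x,y)$.*

PROOF. Let $v\in T(s)$. When $v$ gives birth after time $s$, color the child red with probability $(1-\alpha+\alpha k)/(1-\alpha+\alpha d)$. Here $d$ is the number of previous children of $v$, and $k$ is the number of red ones among them. Red children are then born at rate $1-\alpha+\alpha k$.

So $v$, its red children and their descendants form a copy of $T$ started at time $s$. For different $v$ these copies are disjoint, independent, and independent of the past. Do the same in $T'$ after time $t$. To each $(v,v')\in S$ attach a largest alignment of the two copies rooted at $v$ and $v'$. □

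Define
$$f(s,t)=\mathbb ER(s,t),\qquad h(L)=\sup\{f(s,t):s,t\ge0,\ s+t=L\}.$$
The function $f$ is symmetric and nondecreasing, and Lemma 6 gives $f(s+x,t+y)\ge f(s,t)f(x,y)$. Also $1<f(t,t)\le e^t$ for $t>0$. By Fekete's lemma we can define
$$\beta=\lim_{t\to\infty}\frac{\log f(t,t)}t=\sup_{t>0}\frac{\log f(t,t)}t\in(0,1].$$
Since $f(s,t)^2=f(s,t)f(t,s)\le f(s+t,s+t)$, we have
$$h(L)h(L')\le h(L+L'),\qquad f(L/2,L/2)\le h(L)\le f(L,L)^{1/2}\le e^{\beta L/2}.\tag{4}$$
In particular, $h$ is nondecreasing, $h(L)>1$ for $L>0$, and $L^{-1}\log h(L)\to\beta/2$.

PROPOSITION 7. *We have $t^{-1}\log R(t,t)\to\beta$ a.s. as $t\to\infty$.*

PROOF. The upper bound follows from $f(t,t)\le e^{\beta t}$, Markov's inequality and the Borel–Cantelli lemma at integer times, and monotonicity.

For the lower bound, fix $L>0$ and apply Lemma 6 at times $L,2L,\ldots$. This bounds $R(mL,mL)$ below by generation $m$ of a Galton–Watson process with offspring variable $R(L,L)$. That variable is at least 1 and has finite variance. So generation $m$, divided by $f(L,L)^m$, has an a.s. positive limit [3]. Hence $\liminf t^{-1}\log R(t,t)\ge L^{-1}\log f(L,L)$ a.s. Let $L\to\infty$. □

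3.2. *Matching tables by size and the proof of Proposition 3.* Renumber the children of every vertex in decreasing order of mass, and let $\nu_v$ be the mass of the vertex with *ranked address* $v$. The ranking at a vertex depends only on its own mass split. So, by Lemma 4, the vectors $(\nu_{vi}/\nu_v,i\ge1)$ are independent with distribution $\mathrm{PD}(\alpha,1-\alpha)$. The ranked addresses that occur in both $T(t)$ and $T'(t)$ define an alignment.

PROOF OF PROPOSITION 3. Choose $J$ such that the first $J$ terms of the series sum to more than 1. This partial sum is continuous in $x$ and tends to zero as $x\to\infty$. So there is $y>x$ with
$$\sum_{i\le J}\mathbb E[(\nu_i\nu_i')^y]=1.$$
Consider the random walk in $\mathbb R^2$ whose step distribution integrates a function $F$ to
$$\sum_{i\le J}\mathbb E\big[(\nu_i\nu_i')^yF(-\log\nu_i,-\log\nu_i')\big].$$
By symmetry, both coordinates of a step have the same mean $a\in(0,\infty)$.

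Fix $0<\delta<a$. Let $G_k$ count the $v\in\{1,\ldots,J\}^k$ for which both $-\log\nu_v$ and $-\log\nu_v'$ lie in $I_k=[(a-\delta)k,(a+\delta)k]$. The probability that the walk is in $I_k^2$ after $k$ steps is the expected sum of $(\nu_v\nu'_v)^y$ over these $v$. It is thus at most $e^{-2y(a-\delta)k}\mathbb EG_k$. By the law of large numbers, for large $k$,
$$\mathbb EG_k\ge\tfrac12e^{2y(a-\delta)k}>1.$$

Repeat this selection below each selected address, using relative masses. We obtain a supercritical Galton–Watson process with bounded offspring variable $G_k$. With positive probability, its generation $m$ has size of order $(\mathbb EG_k)^m$ as $m\to\infty$.

The addresses in generation $m$ have mass at least $e^{-(a+\delta)km}$ in both trees. By Lemma 5(iii), they are present in both trees by time $(a+\delta)km/(1-\varepsilon)+O(1)$, where the $O(1)$ term is random but does not depend on $m$. Proposition 7 now gives
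$$\beta\ge(1-\varepsilon)\frac{\log\mathbb EG_k}{(a+\delta)k}.$$
Letting $k\to\infty$ and then $\delta,\varepsilon\to0$, we get $\beta\ge2y>2x$. □

COROLLARY 8. *We have $\beta>\alpha$.*

PROOF. We already know that $\beta>0$. For $\alpha>0$, (1) and Fatou's lemma give $\mathbb E[(P_i^\downarrow)^{\alpha/2}]\ge ci^{-1/2}$. So the series in Proposition 3 diverges at $x=\alpha/2$. □

3.3. *The numerical bound in Theorem 2(a).* Let $\alpha=0$. The birth times $b_i$ form a unit rate Poisson process, and the $W_i$ are independent standard exponential variables. By (2), the points $WP_i$ form a Poisson process with intensity $y^{-1}e^{-y}dy$. Put
$$E_1(y)=\int_y^\infty\frac{e^{-w}}w\,dw=-\gamma-\log y+\operatorname{Ein}(y),\qquad\operatorname{Ein}(y)=\int_0^1\frac{1-e^{-yw}}w\,dw,$$
where $\gamma$ is Euler's constant.

The number of points above $y$ is Poisson with mean $E_1(y)$, and $W$ is independent of $(P_i)$. So, as in Shepp and Lloyd [12], for $0<z<1$,
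$$G:=\sum_{i\ge1}z^{i-1}\mathbb E[(P_i^\downarrow)^x]=\frac1{\Gamma(1+x)}\int_0^\infty y^{x-1}e^{-y-(1-z)E_1(y)}\,dy.$$
By the Cauchy–Schwarz inequality, the series in Proposition 3 is at least $(1-z^2)G^2$.

Take $x=0.46$ and $z=0.63$, and put $a=x+1-z=0.83$. Let $Y$ be gamma distributed with shape $a$ and rate $5/4$. Then
$$G=\frac{e^{0.37\gamma}\,\Gamma(a)(4/5)^a}{\Gamma(1.46)}\,\mathbb E\exp\big(Y/4-0.37\operatorname{Ein}(Y)\big).\tag{5}$$
We have $\mathbb E(Y/4)=a/5$. The substitution $s=4w/(5+4w)$ gives
$$\mathbb E\operatorname{Ein}(Y)=\int_0^1\frac{1-(1+4w/5)^{-a}}w\,dw=\int_0^{4/9}\frac{1-(1-s)^a}{s}\,\frac{ds}{1-s}.$$
The function $(1-(1-s)^a)/s$ is convex, since its power series has nonnegative coefficients. It equals $0.83$ at $s=0$ and is less than $0.87$ at $s=4/9$. It is therefore at most $0.83+0.09s$ on $[0,4/9]$, and
$$\mathbb E\operatorname{Ein}(Y)\le0.83\log\tfrac95+0.09\big(\log\tfrac95-\tfrac49\big)<0.501.$$

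Apply Jensen's inequality in (5), and use
$$0.37\gamma>0.2135,\qquad\log\Gamma(0.83)>0.1241,\qquad-\log\Gamma(1.46)>0.1214,$$
$$a\big(\log\tfrac54-\tfrac15\big)<0.0193,\qquad0.37\times0.501<0.1854.$$
We obtain $\log G>0.2543$. Since $\log(1-z^2)=\log0.6031>-0.5057$, it follows that $(1-z^2)G^2>1$. Proposition 3 yields $\beta>0.92$. The other inequality in Theorem 2(a) is Proposition 10 below.

**4. Upper bounds.**

4.1. *Mass splits cannot be aligned.* We return to general $0\le\alpha<1$. Define
$$Z_k=\sup_S\sum_{(u,u')\in S:\,|u|=k}(\mu_u\mu'_{u'})^{1/2},$$
where the supremum is over all alignments. By the Cauchy–Schwarz inequality, $Z_k\le1$.

LEMMA 9. *There is $\rho<1$ such that $\mathbb EZ_k\le\rho^k$ for all $k\ge0$.*

PROOF. By Lemma 4,
$$Z_{k+1}=\sup_\sigma\sum_{(i,j)\in\sigma}(P_iP_j')^{1/2}Z_k^{i,j},$$
where each $Z_k^{i,j}$ is a copy of $Z_k$ independent of $(P,P')$.

Fix $\lambda\in(\alpha/2,1/2)$, put $q=1/(1-2\lambda)$, and let $r>q+1$. For $p,z\ge0$ we have
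$$p^{1/2}z=(p^{1/2})^{(r-1-q)/r}\,(p^\lambda)^{q/r}\,(pz^r)^{1/r}.$$
Apply Hölder's inequality to the sum over $\sigma$. Bound the first resulting sum by the rearrangement inequality and the second by the Cauchy–Schwarz inequality. Extend the third to all pairs. This gives
$$Z_{k+1}^r\le A^{r-1-q}B^q\sum_{i,j\ge1}P_iP_j'(Z_k^{i,j})^r,$$
where
$$A=\sum_{i\ge1}(P_i^\downarrow P_i'^\downarrow)^{1/2},\qquad B=\Big(\sum_iP_i^{2\lambda}\sum_jP_j'^{\,2\lambda}\Big)^{1/2}.$$
The right-hand side no longer involves $\sigma$. Since $\sum_{i,j}P_iP_j'=1$, we obtain
$$\mathbb E(Z_{k+1}^r)\le\mathbb E(A^{r-1-q}B^q)\,\mathbb E(Z_k^r).$$

Now $A\le1$, with equality only if the two ranked sequences coincide. That would require $P_1\in\{P_j':j\ge1\}$. This event has probability zero, because $P_1$ has a density and is independent of $P'$.

Also $\mathbb E(B^q)<\infty$ by Lemma 5(ii). By dominated convergence, we can fix $r$ so large that $\rho^r:=\mathbb E(A^{r-1-q}B^q)<1$. As $Z_0=1$, we get $\mathbb EZ_k\le\|Z_k\|_r\le\rho^k$. □

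PROPOSITION 10. *We have $\beta<1$.*

PROOF. Choose a largest alignment in $T(t)\times T'(t)$ as a function of these two trees. Let $H_k$ be its number of pairs in generation $k$.

Condition on the past at time $t$, and suppose that the subtree at $u$ has $m\ge1$ vertices. Then $e^tW\mu_u$ has the gamma$(m-\alpha)$ distribution, so the conditional mean of $(W\mu_u)^{1/2}$ is at least $ce^{-t/2}$. The same holds independently in $T'$. Summing over the pairs in generation $k$, we find
$$c^2e^{-t}\,\mathbb EH_k\le\mathbb E[(WW')^{1/2}Z_k]\le\mathbb EZ_k\le\rho^k.$$
Here we used that $W$ and $W'$ are independent of the masses and have mean at most 1.

On the other hand, for fixed $x\in(\alpha,1)$, Lemma 5(i) gives $\mathbb EH_k\le e^{xt}\phi(x)^k$. Choose $\delta\in(0,1)$ so small that $\rho^{1-\delta}\phi(x)^\delta<1$. Take the geometric mean of the two bounds with weights $1-\delta$ and $\delta$, and sum over $k$. This gives $f(t,t)\le Ce^{(1-\delta(1-x))t}$. □

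4.2. *Moments of rooted common subtrees.* A common subtree may place its highest vertex anywhere in either tree. To take a union bound over these positions, we need higher moments of $R$. Put
$$a_{ij}=\frac1{h(b_i+b_j')},\qquad\rho_r=\mathbb E\sum_{i,j\ge1}a_{ij}^r.$$
By Corollary 8 we can fix $\eta\in(\alpha/2,\beta/2)$, and then $h(L)\ge ce^{\eta L}$ for all $L\ge0$. Hence
$$a_{ij}<1\quad\text{and}\quad a_{ij}\le Cw_{ij}^\eta,\qquad\text{where }w_{ij}=e^{-b_i-b_j'}.\tag{6}$$
By Lemma 5(i), $\rho_r$ is finite when $\eta r>\alpha$. By dominated convergence, $\rho_r\to0$ as $r\to\infty$.

PROPOSITION 11. *For every $r\ge1$ there is $C_r<\infty$ such that $\|R(s,t)\|_r\le C_rh(s+t)$ for all $s,t\ge0$.*

PROOF. It suffices to consider integers $r\ge2$ so large that $\rho_r<1$ and $\lambda:=(\eta r-1)/(r-1)>\alpha/2$. Fix $L$ and let
$$M=\sup_{s+t\le L}\frac{\|R(s,t)\|_r}{h(s+t)}.$$
Then $1\le M<\infty$, since $R(0,0)=1$ and $R(s,t)\le N(s)$. We will bound $M$ independently of $L$.

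Let $s+t\le L$. Put $Y_{ij}=R_{i,j}(s,t)/h(s+t-b_i-b_j')$ if $b_i\le s$ and $b_j'\le t$, and $Y_{ij}=0$ otherwise. Let $\mathcal G$ be generated by the birth times in the first generations of both trees. Given $\mathcal G$, the $Y_{ij}$ along any fixed matching are independent, with mean at most 1 and $r$th moment at most $M^r$. By Hölder's inequality,
$$\mathbb E(Y_{ij}^k\mid\mathcal G)\le M^{r(k-1)/(r-1)},\qquad1\le k\le r.\tag{7}$$

Fix $J\ge1$ and write $[J]=\{1,\ldots,J\}$. By (3) and (4),
$$\frac{R(s,t)}{h(s+t)}\le1+\Sigma_1+\Sigma_2,$$
where $\Sigma_1$ and $\Sigma_2$ are the maxima of $\sum_\sigma a_{ij}Y_{ij}$ over matchings in $[J]^2$ and in its complement, respectively.

Expand the $r$th power of the sum defining $\Sigma_1$. The terms involving a single pair contribute at most $\sum_{i,j}(a_{ij}Y_{ij})^r$. Every other term is indexed by an $r$-tuple whose distinct entries form a matching with $l\ge2$ elements. There are at most $J^{2r}$ such tuples in all. By independence and (7), each contributes expectation at most $M^{r(r-l)/(r-1)}\le M^{r-1}$. Therefore
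$$\mathbb E(\Sigma_1^r)\le\rho_rM^r+J^{2r}M^{r-1}.$$

For $\Sigma_2$, note that $\eta r=\lambda(r-1)+1$. By (6) and the Hölder and Cauchy–Schwarz inequalities,
$$\Sigma_2^r\le C\Big(\sum_ie^{-2\lambda b_i}\sum_je^{-2\lambda b_j'}\Big)^{(r-1)/2}\sum_{(i,j)\notin[J]^2}w_{ij}Y_{ij}^r.$$
Condition on $\mathcal G$, and use Lemma 5(ii) and dominated convergence. This gives $\|\Sigma_2\|_r\le\varepsilon_JM$, where $\varepsilon_J\to0$ as $J\to\infty$ and $\varepsilon_J$ does not depend on $s$, $t$ or $L$.

Combining these estimates,
$$M\le1+(\rho_r^{1/r}+\varepsilon_J)M+J^2M^{1-1/r}.$$
Choose $J$ with $\rho_r^{1/r}+\varepsilon_J<1$. The inequality then bounds $M$ independently of $L$. □

4.3. *Unrooted common subtrees and the proof of Theorem 1.* Let $X(t)$ be the size of a largest common subtree of $T(t)$ and $T'(t)$.

LEMMA 12. *We have*
$$X(t)\le\sum_{k\ge0}\ \max_{|u|=k,\ u'\in\mathbb U}R_{u,u'}(t,t).$$

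PROOF. Let $\psi:F\to F'$ be an isomorphism between connected subgraphs of $T(t)$ and $T'(t)$. Let $o\in F$ and $o'\in F'$ be their vertices closest to the respective roots. The path in $F$ from $o$ to $\psi^{-1}(o')$ leads away from the root, so it has at most one vertex in each generation.

Delete the edges of this path. Then $F$ splits into components $F_u$, one for each vertex $u$ of the path. For $v\in F_u$, the paths to $v$ from $o$ and from $\psi^{-1}(o')$ both pass through $u$. So $F_u$ lies in the subtree at $u$, and $\psi(F_u)$ lies in the subtree at $\psi(u)$. Hence $\#F_u\le R_{u,\psi(u)}(t,t)$. □

PROOF OF THEOREM 1. The inequalities $\alpha<\beta<1$ are Corollary 8 and Proposition 10.

Let $r>2/\beta$ and put $p=\phi(\beta r/2)<1$. By Proposition 11 and (4),
$$\mathbb E[R_{u,u'}(t,t)^r]\le Ce^{\beta rt}\,\mathbb E\big[e^{-\beta r(b_u+b'_{u'})/2}\big].$$
In Lemma 12, bound the $r$th power of each maximum by the sum of $r$th powers. Lemma 5(i) then gives
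$$\|X(t)\|_r\le Ce^{\beta t}\sum_{k\ge0}\Big(\frac{p^k}{1-p}\Big)^{1/r}\le Ce^{\beta t}.$$

On the event $\{N(\log n)\ge n,\ N'(\log n)\ge n\}$ we have $X_n\le X(\log n)$. This event is independent of $X_n$. Its probability is bounded away from zero, since it is positive and converges to $\mathbb P(W>1)^2$. Thus $\mathbb E(X_n^r)\le C_rn^{\beta r}$ for all large $r$, and hence for all $r\ge1$.

Apply Markov's inequality and the Borel–Cantelli lemma along $n=2^k$, and use that $X_n$ is nondecreasing. For every $\varepsilon>0$ we get
$$X_n\le n^\beta(\log n)^\varepsilon\qquad\text{for all large }n,\text{ a.s.}\tag{8}$$

Finally, there is an a.s. finite $K$ such that $N(t),N'(t)\le e^{t+K}$ for all $t\ge0$. Hence
$$X_n\ge R(\log n-K,\log n-K),\tag{9}$$
and Proposition 7 gives $\liminf\log X_n/\log n\ge\beta$ a.s. □

**5. Logarithmic precision for uniform attachment.** In this section $\alpha=0$. We show that the supermultiplicativity in (4) can be reversed, up to a polynomial factor.

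5.1. *Growth of moments.* We first make the dependence on $r$ in Proposition 11 explicit.

LEMMA 13. *There is $C<\infty$ such that $\|R(s,t)\|_r\le Cr^2h(s+t)$ for all $s,t\ge0$ and all integers $r\ge1$.*

PROOF. Let $M_r=\sup_{s,t}\mathbb E[R(s,t)^r]/h(s+t)^r$, which is finite by Proposition 11. Fix $s,t$ and omit them from the notation. Let $R^{(i,j)}$ be the value of $R$ after deleting the subtree at $i$ from $T$ and the subtree at $j$ from $T'$.

If $(i,j)$ belongs to an optimal matching in (3), then $R\le R_{i,j}+R^{(i,j)}$. Multiplying (3) by $R^{r-1}$, we deduce that
$$R^r\le R^{r-1}+\sum_{i,j\ge1}R_{i,j}\big(R_{i,j}+R^{(i,j)}\big)^{r-1}.$$

In each tree, the birth times of the children of the root, marked by their subtree processes, form a unit rate marked Poisson process. The Mecke equation ([8], Theorem 4.1), applied once in each tree, gives for $1\le k\le r$
$$\mathbb E\sum_{i,j}R_{i,j}^k(R^{(i,j)})^{r-k}=\mathbb E(R^{r-k})\int_0^s\!\!\int_0^t\mathbb E[R(s-x,t-y)^k]\,dy\,dx.$$
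By (4), this is at most $\rho_kM_kM_{r-k}h(s+t)^r$, because $\rho_k=\int_0^\infty\!\int_0^\infty h(x+y)^{-k}\,dy\,dx$. Here $\rho_k\le\rho_1<\infty$.

Choose $r_0\ge2$ with $\rho_{r_0}\le1/2$. For $r\ge r_0$, the binomial expansion yields
$$M_r\le2M_{r-1}+2\rho_1\sum_{k=1}^{r-1}\binom{r-1}{k-1}M_kM_{r-k}.$$
Take $K\ge2(1+\rho_1)$ so large that $M_r\le K^{2r-1}(r!)^2$ for $1\le r<r_0$. This bound extends to all $r$ by induction, since
$$\sum_{k=1}^{r-1}\binom{r-1}{k-1}\big(k!\,(r-k)!\big)^2\le(r!)^2\sum_{k=1}^{r-1}\binom rk^{-1}\le(r!)^2.$$
Thus $M_r^{1/r}\le K^2r^2$. □

5.2. *Approximate submultiplicativity and the proof of Theorem 2(b).*

PROPOSITION 14. *For $L\ge3$ we have $h(2L+1)\le CL^4h(L+1)^2$. Consequently,*
$$f(L,L)\ge cL^{-8}e^{\beta L},\qquad L\ge4.\tag{10}$$

PROOF. Let $s+t=2L+1$, and let $S$ be a largest alignment in $T(s)\times T'(t)$. Let $S_0$ be the set of its pairs with $b_u+b'_{u'}\le L$. The pairs of $S_0$ with $j\le b_u<j+1$ belong to the alignment $S\cap(T(j+1)\times T'(L-j))$. Hence
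$$\#S_0\le\sum_{j=0}^{\lfloor L\rfloor}R(j+1,L-j),\qquad\text{so}\qquad\|\#S_0\|_3\le CLh(L+1).$$

Let $D$ be the largest number of children of a vertex in $T(s)$. Let $Q$ be the maximum of $R_{u,u'}(s,t)$ over all $u,u'$ with $b_u+b'_{u'}>L$. At most $D\,\#S_0$ pairs of $S\setminus S_0$ have their parent pair in $S_0$. Every pair of $S\setminus S_0$ is one of these or descends from one. Therefore
$$R(s,t)\le\#S_0\,(1+DQ).$$

Put $r=\lceil L\rceil$. The expected number of pairs in $T(s)\times T'(t)$ is $e^{2L+1}$. For each pair contributing to $Q$, the two remaining ages sum to less than $L+1$. So Lemma 13 gives
$$\|Q\|_r\le e^{(2L+1)/r}\,Cr^2h(L+1)\le CL^2h(L+1).$$
Given its birth time, a vertex of $T(s)$ has a Poisson number of children with mean at most $s$, whose $r$th moment is at most $(s+r)^r$. Hence $\|D\|_r\le e^{s/r}(s+r)\le CL$. Since $r\ge3$, Hölder's inequality gives $f(s,t)\le CL^4h(L+1)^2$. This is the first claim.

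Now put $g(L)=\log h(L+1)$, so that $g(2L)\le2g(L)+\log(CL^4)$. Iterating,
$$\frac{\beta L}2=\lim_{k\to\infty}2^{-k}g(2^kL)\le g(L)+\sum_{j\ge0}2^{-j-1}\log\big(C(2^jL)^4\big)\le g(L)+4\log L+C.$$
Thus $h(L)\ge cL^{-4}e^{\beta L/2}$ for $L\ge4$. Since $f(L,L)\ge h(L)^2$ by (4), we obtain (10). □

PROOF OF THEOREM 2(b). The upper bound is (8). For the lower bound, let $L$ be a large integer and put $\ell=(36/\beta)\log L$. By Proposition 7, almost surely for all large $L$,
$$R(\ell,\ell)\ge e^{\beta\ell/2}=L^{18}.$$

By Lemma 6, $R(L,L)$ is at least a sum of $R(\ell,\ell)$ conditionally independent copies of $R(L-\ell,L-\ell)$. By Proposition 11, (4) and (10), the variance of each copy is at most $CL^{16}$ times its squared mean. Chebyshev's inequality therefore gives
$$\mathbb P\Big(R(\ell,\ell)\ge L^{18},\ R(L,L)<\tfrac12L^{18}f(L-\ell,L-\ell)\Big)\le CL^{-2}.$$
By the Borel–Cantelli lemma and (10), almost surely for all large integers $L$,
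$$R(L,L)\ge cL^{18}L^{-8}e^{\beta(L-\ell)}=cL^{-26}e^{\beta L}.$$
Take $L=\lfloor\log n-K\rfloor$ in (9). The resulting random constant is absorbed by one further factor of $\log n$, which completes the proof. □
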